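# The giant $j$-component of a random hypergraph from a single search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Cooley, Kang and Koch on the size and uniqueness of the giant $j$-component of the random $k$-uniform hypergraph just above the threshold. A single search finds almost all of the giant, and a first-moment bound shows that nothing else is large. The proof needs no sprinkling, no second-moment calculation for large components, and no analysis of breadth-first generations. It also covers a wider range of edge probabilities.

## 1. Introduction

Fix integers $1\le j<k$. Let $\mathcal H^k(n,p)$ be the hypergraph on $[n]$ in which each $k$-set is an edge independently with probability $p$. Join two $j$-sets if they lie in a common edge. The components of the resulting graph on $V=\binom{[n]}{j}$ are the *$j$-components*, or simply *components*. The *size* of a component is its number of $j$-sets. Given $\varepsilon=\varepsilon(n)>0$, put

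$$
N=\binom nj,\qquad c=\binom kj-1,\qquad p_0=\frac1{c\binom n{k-j}},\qquad M=\frac{2\varepsilon N}{c}.
$$

We write *whp* for "with probability tending to 1 as $n\to\infty$".

**Theorem 1.** *Let $\varepsilon\to0$.*

*(a) If $p=(1-\varepsilon)p_0$, then whp all components have size $O(\varepsilon^{-2}\log n)$.*

*(b) If $p=(1+\varepsilon)p_0$, where $\varepsilon^3n^j\to\infty$ and $\varepsilon n/\log n\to\infty$, then whp the largest component has size $(1+o(1))M$ and all other components have size $o(\varepsilon n^j)$.*

### Previous results

The graph case is due to Erdős and Rényi [8], Bollobás [1] and Łuczak [13]. For $j=1$, Schmidt-Pruzan and Shamir [16] located the threshold, and Bollobás and Riordan [2] proved that the size of the giant is asymptotically normal when $\varepsilon^3n\to\infty$.

For general $j$, Cooley, Kang and Person [6] proved (a), which was later sharpened in [3]. They also found a component of size $\Omega(\varepsilon n^j)$ above the threshold when $\varepsilon\gg n^{-j/3}+n^{\delta-1}$ for some fixed $\delta>0$. Constant $\varepsilon$ is treated by Lu and Peng [12] and, for $(k,j)=(3,2)$, by Dhara and T. Kang [7].

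The best previous form of (b) that I know is due to Cooley, Kang and Koch [4], and its shortest proof is theirs [5, Theorem 2]. They assume

$$
\varepsilon^3n^j\to\infty\quad\text{and}\quad \varepsilon^2n^{1-\delta}\to\infty\ \text{ for some fixed }\delta>0 .
$$

The second condition gives $\varepsilon n\gg\sqrt n$, so Theorem 1 contains their theorem in full. The proof in [5] has five parts:

1. a degree bound for the discovered $j$-sets;
2. upper and lower couplings with branching processes;
3. a second degree bound, for each breadth-first generation;
4. a second-moment calculation involving two searches;
5. sprinkling, to merge the large components.

The last two parts are outlined in [5] and carried out in [4].

### What is new

The main contribution is the proof, given in full in Sections 2–4. The degree bounds in [5, 6] lose a constant factor. We show that a short deterministic argument (Lemma 3) gives the asymptotically sharp constant for the discovered set. We can then follow one search through almost all of the giant. The lower coupling and parts 3–5 become unnecessary. The only outside tools are the maximal inequality and optional stopping for nonnegative supermartingales.

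Section 5 is not needed for Theorem 1. There we weaken $\varepsilon n/\log n\to\infty$ to $\varepsilon n\to\infty$ and show that this condition is necessary. We also recover the generation bound of [5] from our two lemmas.

Several ideas are borrowed. Encoding a search as a walk goes back to Martin-Löf [14] and Karp [10]. Reading off the giant from the parabola traced by that walk follows Nachmias and Peres [15] and Bollobás and Riordan [2]. The rule of querying only $k$-sets that would bring $c$ new $j$-sets comes from [6], which builds on [11]. The two terms in inequality (2) below correspond to the "pivots" and "jumps" of [5].

### Conventions

Each $j$-set lies in $D=\binom{n-j}{k-j}$ sets of size $k$. Put

$$
\lambda=cDp=\frac p{p_0}\Big(1-\frac{j(k-j)}n+O(n^{-2})\Big). \tag{1}
$$

In both parts of Theorem 1 we have $\lambda\to1$. In (a), $\lambda\le1-\varepsilon$, and in (b), $\lambda=1+\varepsilon+o(\varepsilon)$. We take $n$ large, and all $o(\cdot)$ and $O(\cdot)$ terms are uniform over the sets and times involved.

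## 2. Two lemmas

The first lemma is a standard Chernoff bound for adaptive queries (compare [9]). To *query* a $k$-set is to reveal whether it is an edge.

**Lemma 2.** *Suppose distinct $k$-sets are queried one at a time. Each query has a weight in $[0,c]$, and both the set and its weight are determined by the earlier answers. Among the first $i$ queries, let $Y_i$ be the total weight of those that find an edge, and let $A_i$ be $p$ times the total weight of all of them. For each $\theta\in(0,1]$ there is a random variable $h\ge0$, with $\mathbb P(h>z)\le2e^{-z}$ for all $z\ge 0$, such that*

$$
|Y_i-A_i|\le\theta A_i+ch/\theta\qquad\text{for all } i.
$$

*Proof.* Let $u=\pm\theta/c$. For $a\in[0,c]$ we have $|ua|\le 1$, so $e^{ua}-1\le ua+u^2a^2\le(u+cu^2)a$. Hence $1-p+pe^{ua}\le e^{(u+cu^2)pa}$, and

$$
\exp\big(uY_i-(u+cu^2)A_i\big)=\exp\Big(\frac\theta c\big(\pm(Y_i-A_i)-\theta A_i\big)\Big)
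$$

is a nonnegative supermartingale starting at 1. For each sign, it ever exceeds $e^z$ with probability at most $e^{-z}$. Take $h=\max_{i\ge0}\frac\theta c(|Y_i-A_i|-\theta A_i)$. $\square$

For $L\subseteq[n]$ with $|L|\le j$, let $V_L$ be the family of $j$-sets containing $L$. Choose, each uniformly, a $j$-set $x\in V_L$, then a $k$-set $K\supset x$, and then a $j$-set $y\subset K$ other than $x$. For $S\subseteq V$ define

$$
\mu_L(S)=\mathbb P(x\in S)=\frac{|S\cap V_L|}{|V_L|},\qquad \nu_L(S)=\mathbb P(y\in S).
$$

Thus $cD|V_L|\,\nu_L(S)$ counts the triples $(x,K,y)$ in which $x\in V_L$ and $y\in S$ are distinct subsets of the $k$-set $K$. By symmetry, $\nu_\emptyset(S)=|S|/N$.

Now let $L\ne\emptyset$, and put $r=\mathbb P(y\supseteq L)$. At least one of the $c$ choices for $y$ omits a given point of $L$, so $r\le1-1/c$. If $|L|=j$, then $r=0$.

Given $y\cap L=W$, symmetry makes $y$ uniform among the $j$-sets that meet $L$ exactly in $W$. These form all of $V_W$ if $W=L$, and a $1-O(1/n)$ fraction of $V_W$ otherwise. Therefore

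$$
\nu_L(S)\le r\,\mu_L(S)+(1+o(1))(1-r)\max_{W\subsetneq L}\mu_W(S). \tag{2}
$$

The two coefficients sum to $1+o(1)$. This is why the next lemma loses no constant in its main term.

**Lemma 3.** *Let $X\subseteq S\subseteq V$, and suppose that numbers $b_L\ge0$ satisfy*

$$
\mu_L(S)\le(1+o(1))\,\nu_L(X)+b_L\qquad\text{whenever } |L|<j .
$$

*Put $b_L^*=\max\{b_W: W\subseteq L,\ |W|<j\}$. Then, for $|L|<j$ and $x\in V$,*

$$
\mu_L(S)\le(1+o(1))\frac{|X|}N+O(b_L^*),\qquad 
\nu_x(S)\le(1+o(1))\frac{|X|}N+O(b_x^*).
$$

*Proof.* For $L=\emptyset$ the first bound is the hypothesis. For $0<|L|<j$, use $\nu_L(X)\le\nu_L(S)$ and (2) in the hypothesis, and move the $\mu_L(S)$ term to the left. Dividing by $1-r-o(1)$, which is at least $1/c-o(1)$, gives

$$
\mu_L(S)\le(1+o(1))\max_{W\subsetneq L}\mu_W(S)+O(b_L).
$$

The first bound follows by induction on $|L|$. The second then follows from (2) with $L=x$ and $r=0$. $\square$

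## 3. Finding the giant

**Proposition 4.** *Under the hypotheses of Theorem 1(b), for every fixed $\eta>0$, whp some component has size at least $(1-\eta)M$.*

*Proof.* We may assume $\eta<1$.

**The search.** We first fix a well-spread supply of starting points. Let $q=\lfloor\varepsilon^{-2}\rfloor$, and classify the $j$-sets by the sum of their elements modulo $q$. Let $R$ be a largest class, and call its members *roots*. Each $(j-1)$-set lies in at most $n/q+1$ roots. For $|L|<j$, the measure $\mu_L$ is the average of $\mu_{L'}$ over the $(j-1)$-sets $L'\supseteq L$. Hence

$$
|R|\ge\varepsilon^2N,\qquad \mu_L(R)=O(\varepsilon^2+1/n)=o(\varepsilon)\quad\text{for }|L|<j. \tag{3}
$$

Initially the roots are *discovered* and nothing is *explored*. At step $t=1,\dots,\lfloor M\rfloor$, do the following.

* Choose a discovered, unexplored $j$-set $x_t$ by a fixed rule, taking a non-root if possible. If there is none, stop.
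* Go through the $k$-sets $K\supset x_t$ in a fixed order. Query $K$ if $x_t$ is its only currently discovered $j$-subset. If the query finds an edge, the other $c$ $j$-subsets of $K$ immediately become discovered.
* Declare $x_t$ explored.

No $k$-set is queried twice, because $x_t$ stays discovered. Let $\tau\le M$ be the number of steps completed. For $t\le\tau$, let $X_t=\{x_1,\dots,x_t\}$, and let $S_t\supseteq X_t$ be the discovered set after step $t$.

**The discovered set is evenly spread.** Fix $L$ with $|L|<j$. Give a query of $K$ at step $s$ a weight equal to the number of members of $V_L\setminus\{x_s\}$ contained in $K$. After step $t$, the successful queries have total weight $|(S_t\setminus R)\cap V_L|$. By the triple count in Section 2, all the queries have total weight at most $cD|V_L|\,\nu_L(X_t)$. Apply Lemma 2, write $h_L$ for its random variable, and divide by $|V_L|$. For all $t\le\tau$,

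$$
\mu_L(S_t)\le(1+\theta)\lambda\,\nu_L(X_t)+b_L,\qquad\text{where } b_L=\mu_L(R)+\frac{c\,h_L}{\theta|V_L|}. \tag{4}
$$

Take $\theta=\sqrt{(\log n)/(\varepsilon n)}=o(1)$. There are $O(n^{j-1})$ sets $L$, so whp every $h_L$ is at most $j\log n$. Since $|V_L|\ge n-j+1$, it then follows from (3) that every $b_L$ is $o(\varepsilon)$. Lemma 3 now gives $\nu_x(S_t)\le t/N+o(\varepsilon)$ for all $x\in V$ and $t\le\tau$. Summing, we find that whp

$$
\sum_{s\le t}\nu_{x_s}(S_s)\le\frac{t^2}{2N}+o(\varepsilon^2N)\qquad\text{for all } t\le\tau. \tag{5}
$$

**Counting discoveries.** At step $s$, a $k$-set $K\supset x_s$ is skipped only if it contains another member of $S_s$. So at least $D-cD\,\nu_{x_s}(S_s)$ queries are made. Now give every query weight $c$. After step $t$, the quantities $Y$ and $A$ in Lemma 2 satisfy $Y=|S_t\setminus R|$ and, by (5),

$$
\lambda t\ \ge\ A\ \ge\ \lambda\Big(t-\frac{ct^2}{2N}-o(\varepsilon^2N)\Big)=t+\varepsilon t\Big(1-\frac tM\Big)-o(\varepsilon^2N).
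$$

Apply Lemma 2 with $\theta=N^{-1/3}$. Since $\varepsilon N^{1/3}\to\infty$, whp $h\le\varepsilon N^{1/3}$. In that case $\theta A+ch/\theta=O(\varepsilon N^{2/3})=o(\varepsilon^2N)$. Thus whp

$$
|S_t\setminus R|-t\ \ge\ \varepsilon t\Big(1-\frac tM\Big)-o(\varepsilon^2N)\qquad\text{for all } t\le\tau. \tag{6}
$$

**One long run.** Assume (6). Since $|R|\ge\varepsilon^2N$, we have $|S_\tau|>\tau$. So the search does not run out of unexplored sets, and $\tau=\lfloor M\rfloor$.

If $\eta M/3\le t\le(1-\eta/3)M$, the right side of (6) is positive. Some discovered non-root is then unexplored after step $t$, so $x_{t+1}$ is a non-root. This gives at least $(1-\eta)M$ consecutive steps that explore non-roots.

A root is chosen only when all discovered non-roots have been explored. Hence every non-root explored lies in the component of the most recently chosen root. Our run of consecutive steps therefore stays in one component. $\square$

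## 4. Proof of Theorem 1

Reveal the whole component $C(x)$ of a fixed $j$-set $x$ in the usual way. Take its discovered $j$-sets one at a time, and query all unqueried $k$-sets containing the current one. Add independent dummy trials so that each step has exactly $D$ trials, and continue with dummy steps once the component is exhausted. The numbers of successes $\xi_1,\xi_2,\dots$ are independent $\mathrm{Bin}(D,p)$ variables. Put

$$
Q_t=1+\sum_{s\le t}(c\xi_s-1),\qquad \sigma=\inf\{t:Q_t=0\}.
$$

Each success discovers at most $c$ sets, so $|C(x)|\le\sigma$. If $\lambda\to1$ and $v\to0$, Taylor expansion gives

$$
\psi(v):=\log\mathbb E\,e^{-v(c\xi_1-1)}=v+D\log\big(1-p(1-e^{-cv})\big)=(1-\lambda)v+\Big(\frac c2+o(1)\Big)v^2. \tag{7}
$$

**Part (a).** Take $v=-\varepsilon/c$. Since $\lambda\le1-\varepsilon$, (7) gives $\psi(v)\le-\varepsilon^2/(3c)$. For $m=\lceil3ck\,\varepsilon^{-2}\log n\rceil$, Markov's inequality gives

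$$
\mathbb P(|C(x)|>m)\le\mathbb P(Q_m\ge1)\le e^{m\psi(v)}\le n^{-k}.
$$

A union bound over the at most $n^j$ choices of $x$ proves (a).

**Part (b).** Let $m=\lceil N^{2/3}\rceil$, so that $\varepsilon^2m\to\infty$ and $m=o(M)$. Let $Z$ be the number of $j$-sets in components of size greater than $m$.

Fix $\eta>0$ and take $v=(1+\eta)2\varepsilon/c$. By (7), $\psi(v)=(\eta+o(1))\varepsilon v$, so $\psi(v)>0$ and $m\psi(v)\to\infty$. Stopping the martingale $e^{-vQ_t-t\psi(v)}$ at time $\min(\sigma,m)$ gives

$$
1-v\le e^{-v}\le\mathbb P(\sigma\le m)+e^{-m\psi(v)}\,\mathbb P(\sigma>m).
$$

Hence $\mathbb P(\sigma>m)\le(1+o(1))v$. Since $\eta$ was arbitrary,

$$
\mathbb EZ\le(1+o(1))M. \tag{8}
$$

Proposition 4 gives $\mathbb E(M-Z)_+=o(M)$. Together with (8), this gives

$$
\mathbb E(Z-M)_+=\mathbb EZ-M+\mathbb E(M-Z)_+=o(M).
$$

Let $C_1\ge C_2$ be the two largest component sizes. By Proposition 4 and Markov's inequality, for every fixed $\eta\in(0,1)$, whp

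$$
(1-\eta)M\le C_1\le Z\le(1+\eta)M .
$$

On this event $C_2\le\max(m,Z-C_1)\le2\eta M$. This proves (b) and completes the proof of Theorem 1. $\blacksquare$

## 5. Two complements

### The exact range

**Theorem 5.** *Let $\varepsilon\to0$, $\varepsilon^3n^j\to\infty$ and $p=(1+\varepsilon)p_0$. The conclusion of Theorem 1(b) holds if and only if $\varepsilon n\to\infty$.*

*Proof.* Suppose $\varepsilon n\to\infty$. The logarithm in the hypothesis was used only to deduce (5) from (4), so it suffices to prove (5) again.

Take $\theta=(\varepsilon n)^{-1/2}$ in (4). Since $\mathbb Eh_L^2=O(1)$, we have $\mathbb Eb_L^2=o(\varepsilon^2)$. The first bound of Lemma 3 then gives $\mathbb E\,\mu_L(S_\tau)^2=O(\varepsilon^2)$. By Cauchy–Schwarz and $\sum_{|L|<j}|V_L|\le2^jN$,

$$
\mathbb E\sum_{s\le\tau}b^*_{x_s}\le\sum_{|L|<j}|V_L|\;\mathbb E\big[b_L\,\mu_L(S_\tau)\big]=o(\varepsilon^2N).
$$

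Markov's inequality and the second bound of Lemma 3 now give (5).

Conversely, suppose $\varepsilon n\le B$ along a subsequence, where $B\ge1$ is constant. Along it, (1) gives $\lambda\le1+\varepsilon'$ with $\varepsilon'=(1-\frac1{2B})\varepsilon$. Increase $p$ until $\lambda=1+\varepsilon'$, which can only increase $\mathbb EZ$. The proof of (8), with $\varepsilon'$ in place of $\varepsilon$, gives $\mathbb EZ\le(1-\frac1{2B}+o(1))M$. This is incompatible with $C_1=(1+o(1))M$ whp. $\square$

The first assertion of the conjecture in [5, Section 5.1] is that $\varepsilon\to0$ and $\varepsilon^3n^j\to\infty$ suffice. Theorem 5 proves this for $j\le3$. For $j\ge4$ it fails as stated, for example at $\varepsilon=1/n$. The failure comes from the term of order $1/n$ in (1). We make no claim about the window around a more precisely centred threshold.

### Breadth-first generations

The main tool of [5] is a degree bound for individual generations [5, Theorem 3]. We did not need it, but it follows from Lemmas 2 and 3 and the induction used in [5].

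Run a breadth-first search from one $j$-set, querying all unqueried $k$-sets that contain the current $j$-set. Let $G_1,G_2,\dots$ be its generations, and put $U_i=G_1\cup\dots\cup G_i$.

**Proposition 6.** *Let $\lambda\to1$, let $\delta\in(0,1)$ be fixed, and let $T=o(N)$. With probability $1-\exp(-\Omega(n^{\delta/2}))$, for all $i$ with $|U_{i-1}|\le T$ and all $L$ with $\ell=|L|<j$,*

$$
|G_i\cap V_L|=O\big(|G_i|\,n^{-\ell}+n^\delta\big).
$$

*Proof.* We use Lemma 2 polynomially many times, always with $\theta=n^{-\delta/2}$. With the stated probability, all the variables $h$ are at most $n^{\delta/2}$. The weights used for (4), applied to the queries made from $G_i$, give

$$
\mu_L(G_{i+1})\le(1+o(1))\,\nu_L(G_i)+O(n^{\delta+\ell-j}). \tag{9}
$$

Applied to all queries, they give the same inequality with $U_{i+1},U_i$ in place of $G_{i+1},G_i$.

Suppose $|U_i|\le T$. By Lemma 3, $\nu_x(U_{i+1})=o(1)$ for all $x$. So each $x\in G_i$ queries $(1-o(1))D$ sets that have $c$ undiscovered $j$-subsets. Giving such queries weight $c$ and all others weight $0$, we get $|G_{i+1}|\ge(1-o(1))|G_i|-O(n^\delta)$. Thus $f_\ell(i)=|G_i|/N+n^{\delta+\ell-j}$ satisfies $f_\ell(i)\le(1+o(1))f_\ell(i+1)$ for $\ell\ge1$.

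It remains to show that $\mu_L(G_i)\le B^\ell f_\ell(i)$ for a large constant $B$. This is clear if $\ell=0$ or $i=1$. If it holds for $i$ and all $L$, then for $\ell\ge1$, (2) and (9) give

$$
\mu_L(G_{i+1})\le\Big((1+o(1))\big((1-1/c)B^\ell+B^{\ell-1}\big)+O(1)\Big)f_\ell(i+1).
$$

The $O(1)$ term does not depend on $B$, so the right side is at most $B^\ell f_\ell(i+1)$ once $B$ is large enough. $\square$

## References

[1] B. Bollobás, The evolution of random graphs, *Trans. Amer. Math. Soc.* 286 (1984), 257–274.

[2] B. Bollobás and O. Riordan, Asymptotic normality of the size of the giant component in a random hypergraph, *Random Structures Algorithms* 41 (2012), 441–450.

[3] O. Cooley, W. Fang, N. Del Giudice and M. Kang, Subcritical random hypergraphs, high-order components, and hypertrees, arXiv:1810.08107.

[4] O. Cooley, M. Kang and C. Koch, The size of the giant high-order component in random hypergraphs, *Random Structures Algorithms* (2018), doi:10.1002/rsa.20761; arXiv:1501.07835.

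[5] O. Cooley, M. Kang and C. Koch, The size of the giant component in random hypergraphs: a short proof, *Electron. J. Combin.* 26(3) (2019), P3.6; arXiv:1803.02809. Statements and numbering refer to the March 2018 arXiv version.

[6] O. Cooley, M. Kang and Y. Person, Largest components in random hypergraphs, *Combin. Probab. Comput.* 27 (2018); arXiv:1412.6366.

[7] S. Dhara and T. Kang, Giants through higher-order paths in random simplicial complexes, arXiv:2605.03151.

[8] P. Erdős and A. Rényi, On the evolution of random graphs, *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960), 17–61.

[9] D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975), 100–118.

[10] R. M. Karp, The transitive closure of a random digraph, *Random Structures Algorithms* 1 (1990), 73–93.

[11] M. Krivelevich and B. Sudakov, The phase transition in random graphs: a simple proof, *Random Structures Algorithms* 43 (2013), 131–138.

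[12] L. Lu and X. Peng, High-order phase transition in random hypergraphs, arXiv:1409.1174.

[13] T. Łuczak, Component behavior near the critical point of the random graph process, *Random Structures Algorithms* 1 (1990), 287–310.

[14] A. Martin-Löf, Symmetric sampling procedures, general epidemic processes and their threshold limit theorems, *J. Appl. Probab.* 23 (1986), 265–282.

[15] A. Nachmias and Y. Peres, Component sizes of the random graph outside the scaling window, *ALEA* 3 (2007), 133–142; arXiv:math/0610466.

[16] J. Schmidt-Pruzan and E. Shamir, Component structure in the evolution of random hypergraphs, *Combinatorica* 5 (1985), 81–94.
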